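\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\numberwithin{equation}{section}

\title[Theta profiles of lattices of linear minimum]
{Theta profiles of unimodular lattices of linear minimum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11H06; Secondary 11F27, 11H31}
\keywords{unimodular lattice, minimum norm, theta series,
Belfiore--Sol\'e conjecture, Kneser neighbor}

\begin{document}

\begin{abstract}
We show that even unimodular lattices with minimum proportional to
the rank can imitate the theta series of any unimodular lattice,
definite or indefinite. After division by the theta series of $\Z^n$
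and normalization, their theta series converge to an explicit
transform of any prescribed Siegel theta function. The
Belfiore--Sol\'e conjecture is therefore equivalent to its
restriction to even lattices of linear minimum, and also to an
inequality for all indefinite unimodular lattices. We neither decide
that conjecture nor improve the bounds on the optimal minimum.
\end{abstract}

\maketitle

\section{Introduction}

How large can the minimum of a positive-definite unimodular lattice
of rank $n$ be? Kubischta \cite{Kub} recently settled the last open
rank below $49$, and Harada \cite{Har} treated the ranks from $49$
to $59$. For large $n$, the Conway--Thompson theorem
\cite[Chapter~II]{MH} gives lattices of minimum
$(1+o(1))n/2\pi e$. The theta series gives the upper bound
$n/12+O(1)$ \cite{MOS,RS}, which Rains \cite{Rains} lowered
slightly. Thus optimal lattices have \emph{linear minimum}, and it is
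natural to ask how strongly a linear minimum restricts the theta
series.

For a positive-definite lattice $K$ of rank $n$ and $y>0$, write
\[
\Theta_K(y)=\sum_{x\in K}e^{-\pi yx^2},\qquad
\theta(y)=\Theta_\Z(y),\qquad
R_K(y)=\frac{\Theta_K(y)}{\theta(y)^n}.
\]
If $K$ is unimodular, Poisson summation gives $R_K(1/y)=R_K(y)$. We
call $R_K(y)/R_K(1)$ the \emph{profile} of $K$. Belfiore and Sol\'e
\cite{BS} conjectured that every positive-definite unimodular lattice
satisfies
\begin{equation}\label{eq:BS}
R_K(y)\ge R_K(1)\qquad(y\ge1).
\end{equation}
Letting $y\to\infty$ in \eqref{eq:BS} gives
$\Theta_K(1)\le\theta(1)^n$, a case of the sharp reverse Minkowski
inequality proposed by Regev and Stephens-Davidowitz \cite{RSD}.
Ernvall-Hyt\"onen \cite{EH} verified \eqref{eq:BS} for the extremal
even lattices known at the time. Kominers proved the Gaussian mass
inequality in ranks at most $32$ \cite{Kom1} and for Construction~A
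lattices of binary self-dual codes \cite{Kom2}.

These results suggest two hopes. The first is that \eqref{eq:BS} is
easier when the minimum is large. The second is that it concerns only
a discrete family of lattices. Our theorem shows that the first hope
fails when the constant in the linear minimum is small, and that the
second fails altogether.

Put
\[
s=s(y)=-\frac{2y\,\theta'(y)}{\theta(y)}.
\]
Since $s(y)>0$ and $s(y)+s(1/y)=1$, we have $0<s<1$. Let $\Lambda$ be
an integral unimodular lattice of signature $(a,k)$, and let
$\Pi\subseteq\Lambda\otimes\R$ be a negative-definite subspace of
dimension $k$. Write $v=v_++v_-$ with $v_-\in\Pi$ and
$v_+\perp\Pi$, so that $v^2=|v_+|^2-|v_-|^2$. Define
\begin{equation}\label{eq:Phi}
\Phi_{\Lambda,\Pi}(y)=\theta(y)^{k-a}\Bigl(\frac ys\Bigr)^{k/2}
\sum_{v\in\Lambda}
\exp\Bigl(-\pi y|v_+|^2-\pi y\,\frac{1-s}{s}\,|v_-|^2\Bigr).
\end{equation}
The sum is Siegel's theta function \cite{Siegel}, evaluated with
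different parameters on the positive and negative parts. If $k=0$,
then $\Phi_{\Lambda,\Pi}=R_\Lambda$.

\begin{maintheorem}
Let $Y>1$ and $\delta(Y)=e^{-\pi Y}/(40(Y+1))$. For every pair
$(\Lambda,\Pi)$ there are positive-definite even unimodular lattices
$L_i$ of ranks $n_i\to\infty$ such that $\min L_i\ge\delta(Y)\,n_i$
and
\[
\frac{R_{L_i}(y)}{R_{L_i}(1)}\longrightarrow
\frac{\Phi_{\Lambda,\Pi}(y)}{\Phi_{\Lambda,\Pi}(1)}
\]
uniformly for $1\le y\le Y$.
\end{maintheorem}

The idea is that a long root lattice $A_{m-1}$ can stand in for a
negative direction of $\Lambda$. The masses of its glue classes
follow a Gaussian law, and the copies of $\Z$ that it contributes
disappear from $R_K$ (Lemma~\ref{lem:class}). Gluing one such lattice
for each negative direction gives definite lattices with the required
limit (Proposition~\ref{prop:glue}).

These lattices have roots. We remove all short vectors by adding many
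copies of $\Z$ and passing to a random neighbor at an exponentially
large prime. This multiplies the theta series by an almost constant
factor, so the profile survives (Proposition~\ref{prop:thin}).
Section~\ref{sec:BS} draws the consequences for \eqref{eq:BS}.

The tools are classical. The passage from an isotropic sublattice to
a definite lattice is standard \cite[Chapter~26]{CS}, and neighbors
are due to Kneser \cite{Kneser}. The statistics of neighbors at large
primes were studied by Chenevier \cite{Chen}, and random thinning of
$\Z^n$ appears in the packing constructions of \cite{EOR}. We have
not found the limit \eqref{eq:Phi} or the resulting equivalences in
the literature.

\subsection*{Scope}
This paper falls short of the central problem. It gives no new bound
on the optimal minimum, and $\delta(Y)$ is far below $1/2\pi e$, so
it makes no assertion about optimal or extremal lattices. It does not
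prove or disprove \eqref{eq:BS}.

\section{Gluing with root lattices}

Throughout, $Y>1$ is fixed and $y\in[1,Y]$ unless stated otherwise.
The constants $c,C>0$ depend only on $Y$ and may change from line to
line. For integers $m\ge1$ and $b$, put
\[
T_m(b)=\sum_{\substack{x\in\Z^m\\x_1+\dots+x_m=b}}
e^{-\pi y(x^2-b^2/m)}.
\]
This is the theta series of the glue class $[b]$ of $A_{m-1}$.

\begin{lemma}\label{lem:class}
For $|b|\le m/2$ we have
\begin{equation}\label{eq:tail}
\sqrt m\,\frac{T_m(b)}{\theta(y)^m}\le Ce^{-cb^2/m}.
\end{equation}
As $m\to\infty$ with $b^2/m$ bounded, we have, uniformly in $b$ and
$y$,
\begin{equation}\label{eq:limit}
\sqrt m\,\frac{T_m(b)}{\theta(y)^m}
=\sqrt{\frac ys}\,
\exp\Bigl(-\pi y\,\frac{1-s}{s}\,\frac{b^2}{m}\Bigr)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
For $|t|\le1/2$, let $Z_t=\sum_{j\in\Z}e^{-\pi y(j-t)^2}$. Let $P_t$
be the law of a sum of $m$ independent integers, each equal to $j$
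with probability $p_j=e^{-\pi y(j-t)^2}/Z_t$. The characteristic
function $\varphi_t$ of one summand satisfies
\begin{equation}\label{eq:char}
|\varphi_t(u)|^2\le1-2p_0p_1(1-\cos u)\le e^{-cu^2}
\qquad(|u|\le\pi),
\end{equation}
because $p_0$ and $p_1$ are bounded below. Fourier inversion gives
$P_t(b)\le C/\sqrt m$.

Take $t=b/m$. If $\sum x_i=b$, then
$x^2-b^2/m=\sum_i(x_i-t)^2$. Hence $T_m(b)=Z_t^mP_t(b)$. By Poisson
summation,
\[
\theta(y)-Z_t
=y^{-1/2}\sum_{j\in\Z}e^{-\pi j^2/y}(1-\cos2\pi jt)\ge ct^2.
\]
Thus $Z_t/\theta(y)\le e^{-ct^2}$, which proves \eqref{eq:tail}.

Now take $t=0$, so that
$T_m(b)=\theta(y)^me^{\pi yb^2/m}P_0(b)$. One summand has mean zero
and variance $\sigma^2=s/(2\pi y)$. Therefore
$\varphi_0(u/\sqrt m)^m\to e^{-\sigma^2u^2/2}$, uniformly for $y$ in
$[1,Y]$ and $u$ bounded. Fourier inversion, with \eqref{eq:char} as a
majorant, gives
\[
\sqrt m\,P_0(b)
=\frac{e^{-b^2/(2m\sigma^2)}}{\sqrt{2\pi\sigma^2}}+o(1)
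=\sqrt{\frac ys}\;e^{-\pi yb^2/(sm)}+o(1)
\]
uniformly in $b$ and $y$. Multiplying by the bounded quantity
$e^{\pi yb^2/m}$ gives \eqref{eq:limit}.
\end{proof}

We next construct the definite lattices. Let
$\lambda_1,\dots,\lambda_k\in\Lambda$ be mutually orthogonal, with
$\lambda_j^2=-m_j<0$, and let $\Pi'$ be their real span. In
\[
M=\Z^{m_1}\perp\dots\perp\Z^{m_k}\perp\Lambda,
\]
let $w_j$ be the sum of $\lambda_j$ and the all-ones vector of
$\Z^{m_j}$. Put $W=\sum_j\Z w_j$ and $K=W^\perp/W$. For
$v\in\Lambda$, write $b_j(v)=-(v,\lambda_j)$.

\begin{lemma}\label{lem:glue}
The lattice $K$ is positive definite and unimodular, of rank
$\sum_jm_j+a-k$. With $v_+$ taken relative to $\Pi'$,
\begin{equation}\label{eq:RK}
R_K(y)=\theta(y)^{k-a}\sum_v e^{-\pi y|v_+|^2}
\prod_{j=1}^k\frac{T_{m_j}(b_j(v))}{\theta(y)^{m_j}},
\end{equation}
where $v$ runs over the vectors of $\Lambda$ with
$-m_j/2<b_j(v)\le m_j/2$ for all $j$.
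\end{lemma}

\begin{proof}
The $w_j$ are isotropic and mutually orthogonal. If
$\sum_jc_jw_j\in M$, its coordinates in $\Z^{m_j}$ show that
$c_j\in\Z$. Thus $W$ is a primitive totally isotropic sublattice of
rank $k$ in a unimodular lattice of signature $(\sum_jm_j+a,k)$. It
follows that $K$ is unimodular of signature $(\sum_jm_j+a-k,0)$.

A vector $(x_1,\dots,x_k,v)$ lies in $W^\perp$ exactly when each
$x_j$ has coordinate sum $b_j(v)$. Adding $w_j$ increases $b_j$ by
$m_j$ and leaves the other $b_i$ unchanged. Hence each class modulo
$W$ has exactly one representative in the stated range. Since
\begin{equation}\label{eq:minus}
|v_-|^2=\sum_j\frac{b_j(v)^2}{m_j},
\end{equation}
this representative has norm
$|v_+|^2+\sum_j\bigl(x_j^2-b_j(v)^2/m_j\bigr)$. Summing over the
$x_j$ proves \eqref{eq:RK}.
\end{proof}

\begin{proposition}\label{prop:glue}
For every $(\Lambda,\Pi)$ there are positive-definite unimodular
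lattices $K_i$ and constants $\gamma_i>0$ such that
$\gamma_iR_{K_i}\to\Phi_{\Lambda,\Pi}$ uniformly on $[1,Y]$.
\end{proposition}

\begin{proof}
If $k=0$, take $K_i=\Lambda$. Otherwise choose rational
negative-definite subspaces $\Pi_i\to\Pi$. Each has an orthogonal
rational basis. After scaling, this basis consists of vectors
$\lambda_j\in\Lambda$ with $m_j\ge i$. Let $K_i$ be the lattice of
Lemma~\ref{lem:glue}, and put $\gamma_i=(m_1\cdots m_k)^{1/2}$.

Fix $v\in\Lambda$. Its components relative to $\Pi_i$ converge to
those relative to $\Pi$. By \eqref{eq:minus}, the numbers
$b_j(v)^2/m_j$ stay bounded, so $v$ occurs in \eqref{eq:RK} for all
large $i$. By \eqref{eq:limit} and \eqref{eq:minus}, its term in
$\gamma_iR_{K_i}$ converges uniformly to its term in \eqref{eq:Phi}.

By \eqref{eq:tail}, the same term is at most a constant times
$\exp(-\pi|v_+|^2-c|v_-|^2)$, with components relative to $\Pi_i$.
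Since $\Pi_i\to\Pi$, these quantities have a common Gaussian majorant
on $\Lambda$. Dominated convergence completes the proof.
\end{proof}

\section{Neighbors of linear minimum}

Fix a positive-definite unimodular lattice $K$ of rank $r$. Let
$n=r+N$ tend to infinity through multiples of $8$, with $N\ge1$.
Implied constants may now depend on $K$ and $Y$. We first make
$K\perp\Z^N$ even.

\begin{lemma}\label{lem:even}
There is an even unimodular lattice $E$ of rank $n$ such that
$\Theta_E(t)\le2\Theta_K(t)\theta(t)^N$ for all $t>0$, and
\[
\Theta_E(y)=\bigl(\tfrac12+o(1)\bigr)\Theta_K(y)\theta(y)^N
\]
uniformly on $[1,Y]$.
\end{lemma}

\begin{proof}
Let $J=K\perp\Z^N$, with even sublattice $J_0$ and a characteristic
vector $\kappa$. Since $\kappa^2\equiv n\equiv0\pmod8$, the lattice
$E=J_0\cup(J_0+\kappa/2)$ is even and unimodular. Put
\[
\theta_2(t)=\sum_je^{-\pi t(j+1/2)^2},\qquad
\theta_4(t)=\sum_j(-1)^je^{-\pi tj^2}.
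\]
Both are positive and smaller than $\theta(t)$. The indicator of
$J_0$ in $J$ is $(1+(-1)^{x^2})/2$, so
\[
\bigl|\Theta_{J_0}(t)-\tfrac12\Theta_K(t)\theta(t)^N\bigr|
\le\tfrac12\Theta_K(t)\theta_4(t)^N.
\]
By Poisson summation, every coset of $K$ has Gaussian mass at most
$\Theta_K(t)$. The coordinates of $\kappa$ in $\Z^N$ are odd, so
$J_0+\kappa/2$ has mass at most $\Theta_K(t)\theta_2(t)^N$. Both
claims follow.
\end{proof}

Set $u=e^{-\pi Y}$ and $\eta=u/3$, and choose a prime $\ell$ with
$e^{\eta n}\le\ell\le2e^{\eta n}$. Since $u<0.044$, we have
\begin{equation}\label{eq:numerics}
\log\theta(Y)\ge\log(1+2u)>5\eta,\qquad
\log\theta(Y+1)<0.09u.
\end{equation}
In particular, Lemma~\ref{lem:even} gives, for large $n$,
\begin{equation}\label{eq:large}
\Theta_E(y)\ge\ell^4\qquad(1\le y\le Y).
\end{equation}

Every isotropic line of $E/\ell E$ is spanned by the class of some
$z\in E$ with $z^2\equiv0\pmod{\ell^2}$. Its \emph{neighbor} is
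\[
L=E_z+\Z\,\frac z\ell,\qquad
E_z=\{x\in E:(x,z)\equiv0\pmod\ell\}.
\]
The lattice $L$ is even and unimodular, and depends only on the line
\cite{Kneser,Chen}. We choose the line uniformly at random.

\begin{lemma}\label{lem:random}
Let $U\subseteq E/\ell E$ have dimension $j\le2$. The line is
orthogonal to $U$ with probability
$\ell^{-j}(1+O(\ell^{3-n/2}))$. Moreover, for large $n$ and
$1\le t\le4$,
\begin{equation}\label{eq:new}
\mathbb E\sum_{x\in L\setminus E_z}e^{-\pi tx^2}
\le6\ell^2t^{-n/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi$ be a nontrivial additive character modulo $\ell$. The
number of isotropic vectors in $U^\perp$, including zero, is
\[
\ell^{-j-1}\sum_{h\bmod\ell}\ \sum_{w\in U}\ \sum_{z\in E/\ell E}
\psi\bigl(hz^2+(w,z)\bigr).
\]
The terms with $h=0$ contribute $\ell^{n-j-1}$. For $h\ne0$, the
inner Gauss sum has absolute value $\ell^{n/2}$. The count is
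therefore $\ell^{n-j-1}+O(\ell^{n/2})$. Comparing it with the case
$j=0$ proves the first claim. It also shows that there are at least
$\ell^{n-2}/2$ isotropic lines.

A vector of $L\setminus E_z$ has the form $w/\ell$, where $w\in E$
and $w\bmod\ell$ spans the chosen line. Each $w$ thus occurs for at
most one line. By Poisson summation, the left side of \eqref{eq:new}
is at most
\[
2\ell^{2-n}\,\Theta_E(t/\ell^2)
=2\ell^2t^{-n/2}\,\Theta_E(\ell^2/t).
\]
Lemma~\ref{lem:even} gives $\Theta_E(\ell^2/t)\le3$ for large $n$.
\end{proof}

\begin{proposition}\label{prop:thin}
With probability tending to one, $\min L\ge\delta(Y)n$ and
\[
R_L(y)=\frac{1+o(1)}{2\ell}\,R_K(y)
\]
uniformly on $[1,Y]$.
\end{proposition}

\begin{proof}
Write $\delta=\delta(Y)$, and take $n$ so large that $\ell>n^2$.

\smallskip\noindent
\emph{1. There are no short vectors.}
A nonzero vector of $E$ with norm at most $\delta n$ is nonzero
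modulo $\ell$. It lies in $E_z$ with probability at most $2/\ell$.
By Lemma~\ref{lem:even} and \eqref{eq:numerics}, the expected number
of such vectors in $E_z$ is at most
\[
\frac2\ell\,e^{\pi(Y+1)\delta n}\,\Theta_E(Y+1)
=O\bigl(e^{(0.08+0.09-1/3)un}\bigr)=o(1).
\]
By \eqref{eq:new} with $t=4$, the expected number of vectors of norm
at most $\delta n$ in $L\setminus E_z$ is at most
$6\ell^22^{-n}e^{4\pi\delta n}$. This also tends to zero, since
$2\eta+4\pi\delta<0.04<\log2$.

\smallskip\noindent
\emph{2. The surviving mass is concentrated.}
Let $B=\{x\in E:0<x^2\le n\}$, and put
\[
A(y)=\sum_{x\in B}e^{-\pi yx^2},\qquad
S(y)=\sum_{x\in B\cap E_z}e^{-\pi yx^2}.
\]
The vectors of $E$ with norm above $n$ have total mass at most
$e^{-\pi n/2}\Theta_E(1/2)$. This is $o(1)$, because
$\theta(1/2)<2<e^{\pi/2}$. Hence
\begin{equation}\label{eq:truncate}
A(y)=\Theta_E(y)+O(1),\qquad \Theta_{E_z}(y)=S(y)+O(1).
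\end{equation}

Suppose that $x,x'\in B$ are dependent modulo $\ell$. Their Gram
determinant is divisible by $\ell$ and lies in $[0,n^2]$, so it
vanishes. Thus $x'$ lies on the real line through $x$, which contains
at most $2\sqrt n$ points of $B$. Lemma~\ref{lem:random} now gives
\begin{align*}
\mathbb E\,S(y)&=\frac{A(y)}{\ell}\bigl(1+O(\ell^{3-n/2})\bigr),\\
\mathbb E\,S(y)^2&\le\frac{A(y)^2}{\ell^2}
\bigl(1+O(\ell^{3-n/2})\bigr)+\frac{4\sqrt n\,A(y)}{\ell}.
\end{align*}
By \eqref{eq:large} and \eqref{eq:truncate}, the variance of
$\ell S(y)/A(y)$ is $O(\sqrt n\,\ell^{-3})$.

Take a grid in $[1,Y]$ containing both endpoints, with $O(n^2)$
points and mesh at most $n^{-2}$. By Chebyshev's inequality, with
probability tending to one,
\[
S(y)=\bigl(1+O(1/n)\bigr)\frac{A(y)}{\ell}
\]
at every grid point.

\smallskip\noindent
\emph{3. The new cosets are negligible.}
By \eqref{eq:new} with $t=1$ and Markov's inequality, with
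probability tending to one, $L\setminus E_z$ has mass at most
$\ell^{5/2}$ for every $y\ge1$. On the other hand,
$\Theta_E(y)/\ell\ge\ell^3$ by \eqref{eq:large}. Together with
Step~2, \eqref{eq:truncate} and Lemma~\ref{lem:even}, this gives
\[
\Theta_L(y)=\frac{1+o(1)}{2\ell}\,\Theta_K(y)\theta(y)^N
\]
uniformly over the grid. The function $\Theta_L$ is decreasing, and
$\Theta_K\theta^N$ changes by a factor $1+O(1/n)$ between adjacent
grid points. The estimate therefore holds on all of $[1,Y]$.
Dividing by $\theta(y)^n$ proves the proposition.
\end{proof}

\begin{proof}[Proof of the main theorem]
Let $K_i$ be given by Proposition~\ref{prop:glue}. The function
$\Phi_{\Lambda,\Pi}$ is continuous and positive on $[1,Y]$, so the
profiles of the $K_i$ converge uniformly to
$\Phi_{\Lambda,\Pi}(y)/\Phi_{\Lambda,\Pi}(1)$. Apply
Proposition~\ref{prop:thin} to each $K_i$. It gives an even
unimodular lattice $L_i$ of rank $n_i\ge i$ and minimum at least
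$\delta(Y)n_i$, whose profile is within $1/i$ of that of $K_i$ on
$[1,Y]$.
\end{proof}

\section{The Belfiore--Sol\'e inequality}\label{sec:BS}

The main theorem lets us both restrict and enlarge the class of
lattices in \eqref{eq:BS} without changing the conjecture.

\begin{corollary}\label{cor:equiv}
For each $y>1$, the following are equivalent.
\begin{enumerate}
\item $R_K(y)\ge R_K(1)$ for every positive-definite unimodular
lattice $K$.
\item $R_L(y)\ge R_L(1)$ for every positive-definite even unimodular
lattice $L$ of sufficiently large rank $n$ and minimum at least
$\delta(y)n$.
\item $\Phi_{\Lambda,\Pi}(y)\ge\Phi_{\Lambda,\Pi}(1)$ for every
unimodular lattice $\Lambda$, of any signature, and every $\Pi$.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (2) is a special case of (1), and (1) is the case $k=0$ of
(3). To deduce (3) from (2), apply the main theorem with $Y=y$ and
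pass to the limit.
\end{proof}

In particular, a counterexample at any point of any of the
Grassmannians in (3) would give an even counterexample of linear
minimum. These Grassmannians contain every Euclidean lattice.

\begin{corollary}\label{cor:all}
If the Belfiore--Sol\'e conjecture holds, then for every lattice $M$
of full rank in $\R^k$, integral or not, the function
\[
y\longmapsto\Bigl(\frac ys\Bigr)^{k/2}
\sum_{p\in M}\sum_{w\in M^*}
\exp\Bigl(-\frac{\pi y}{2}
\Bigl(|p+w|^2+\frac{1-s}{s}\,|p-w|^2\Bigr)\Bigr)
\]
attains its minimum on $[1,\infty)$ at $y=1$.
\end{corollary}

\begin{proof}
Give $\Lambda=M\oplus M^*$ the quadratic form
$(p,w)\mapsto2\,p\cdot w$. It is even and unimodular of signature
$(k,k)$. For $\Pi=\{(x,-x):x\in\R^k\}$ we have
$|v_\pm|^2=|p\pm w|^2/2$. The displayed function is therefore
$\Phi_{\Lambda,\Pi}$, and Corollary~\ref{cor:equiv} applies.
\end{proof}

Finally, evenness and a linear minimum leave no margin in
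\eqref{eq:BS}.

\begin{corollary}
For every $Y>1$ and $\varepsilon>0$, there are even unimodular
lattices $L$ of arbitrarily large rank $n$ and minimum at least
$\delta(Y)n$ such that
\[
\left|\frac{R_L(y)}{R_L(1)}-1\right|<\varepsilon
\qquad(1/Y\le y\le Y).
\]
\end{corollary}

\begin{proof}
Apply the main theorem to $\Lambda=\Z$, for which
$\Phi_{\Lambda,\Pi}=1$, and use $R_L(1/y)=R_L(y)$.
\end{proof}

\end{document}
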